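\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\B{\mathcal{B}}

\title[Minima of Brjuno functions]{Minima of Brjuno functions and conjectures of Bakhtawar, Carminati and Marmi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two conjectures of Bakhtawar, Carminati and Marmi: the local minima of the Brjuno function are exactly the noble numbers, and for every $\sigma>0$ the $\sigma$-Brjuno function takes its least value at a fixed point of the Gauss map, which jumps at explicit values of $\sigma$. The first result persists under perturbations with small $\frac12$-H\"older constant. The second follows from a formula for the infimum of the Brjuno series of an arbitrary convex function.
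\end{abstract}

\maketitle

\section{Introduction}

Let $A(x):=1/x-\lfloor 1/x\rfloor$ be the Gauss map on $X:=(0,1)\setminus\Q$. For $x\in X$ put $x_j:=A^j(x)$, $\beta_{-1}(x):=1$ and $\beta_j(x):=x_0x_1\cdots x_j$. The \emph{Brjuno function} and, for $\sigma>0$, the \emph{$\sigma$-Brjuno function} of \cite{MMY06} are
\[
B(x):=\sum_{j=0}^\infty\beta_{j-1}(x)\log\frac1{x_j}
\qquad\text{and}\qquad
B_\sigma(x):=\sum_{j=0}^\infty\beta_{j-1}(x)\,x_j^{-1/\sigma}.
\]
Both are given the value $+\infty$ at rational points. We call $x$ a \emph{Brjuno number} if $B(x)<\infty$. By the work of Yoccoz \cite{Yoc95}, these are precisely the numbers for which $e^{2\pi ix}z+z^2$ has a Siegel disk at the origin. If $r(x)$ is the conformal radius of this disk, then $B+\log r$ extends to a bounded continuous function, by a theorem of Buff and Ch\'eritat \cite{BC06}.

The fixed points of $A$ are the numbers
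\[
\eta_n:=[0;\overline{n}]=\frac{\sqrt{n^2+4}-n}{2}\qquad(n\geq1).
\]
We write $g:=\eta_1=\frac{\sqrt5-1}{2}$ and $\phi:=1/g$. A number $x\in X$ is \emph{noble} if $x_k=g$ for some $k$, that is, if all but finitely many of its partial quotients equal $1$. Bakhtawar, Carminati and Marmi made the following two conjectures (\cite[Conjecture 1.3]{BCM25} and \cite[Conjecture 1.5]{BCM26}):
\begin{enumerate}
\item[(I)] The set of local minima of $B$ is the set of noble numbers.
\item[(II)] For every $n\geq1$ there is $\sigma_n\in(n-1,n)$ such that, for $\sigma>0$, the minimum of $B_\sigma$ equals $B_\sigma(\eta_n)$ if $n-1\leq\sigma<\sigma_n$ and equals $B_\sigma(\eta_{n+1})$ if $\sigma_n\leq\sigma\leq n$.
\end{enumerate}
Conjecture (I) is the arithmetic counterpart of the expectation that the locally most robust invariant circles of area-preserving maps such as the standard map have noble rotation numbers. See \cite{Gre79,MS92} for that question, and \cite{Mac88} for a study of the breakup of circles in an approximate renormalization scheme.

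Answering a question of Rivoal, Balazard and Martin \cite{BM20} showed that $g$ is the unique global minimum of $B$. In \cite[Theorem 1.4 and Corollary 1.5]{BCM25} it was shown that $B(x)-B(g)\geq c|x-g|^{1/2}$ for some $c>0$ and that every noble number is a local minimum. The opposite inclusion in (I) was left open there. Conjecture (II) was established in \cite{BCM26} for $\sigma<g$ and for $\sigma$ in some neighborhood of each positive integer, partly by numerical computation. We know of no further progress on either problem.

Here we prove both conjectures. For (I) we also locate the minimum of $B$ among the numbers with any given initial partial quotients.

\begin{theorem}\label{thm:noble}
A point of $(0,1)$ is a local minimum of $B$ if and only if it is noble. Moreover, on the set of $x\in X$ whose continued fraction begins with given partial quotients $a_1,\ldots,a_k$, the function $B$ attains its minimum, and it does so only at one or both of the points
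\[
[0;a_1,\ldots,a_k,\overline{1}]\qquad\text{and}\qquad[0;a_1,\ldots,a_k,2,\overline{1}].
\]
\end{theorem}

The transition points in (II) are the ones predicted in \cite{BCM26}. Put $\sigma_0:=0$ and
\begin{equation}\label{eq:sigma_n}
\sigma_n:=\log\left(\frac{\eta_n}{\eta_{n+1}}\right)\Big/\log\left(\frac{1-\eta_{n+1}}{1-\eta_n}\right)\qquad(n\geq1).
\end{equation}

\begin{theorem}\label{thm:sigma}
Let $n\geq1$. Then $n-1<\sigma_n<n$. For $\sigma_{n-1}<\sigma<\sigma_n$ the only global minimum of $B_\sigma$ is $\eta_n$. For $\sigma=\sigma_n$ the global minima are exactly $\eta_n$ and $\eta_{n+1}$.
\end{theorem}

The difficulty in (I) is that altering the tail of a continued fraction also moves all the earlier terms of the series, and the two effects have the same order of magnitude. We collect the earlier terms in a convex function of the tail, and we bound its slope and its second derivative independently of the initial partial quotients. The convexity of the individual terms was observed in \cite[Section 2]{BCM25}.

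For (II) we subtract the expected minimum and match each negative term of the resulting series with the term after it. Such a matching of bad terms with good ones is used by Bengoechea, Herrero and Imamo\={g}lu \cite[Section 4]{BHI25} to bound cycle integrals of modular functions. Convexity arguments for the first two terms of a Brjuno series appear in \cite{BM20,BCM26}.

Both theorems are special cases of stronger statements. The description of the local minima remains valid when a function with small $\frac12$-H\"older constant is added to $B$ (Corollary \ref{cor:stability}), and the function $x^{-1/\sigma}$ can be replaced by any convex function (Theorem \ref{thm:second_main}).

One may ask whether the local maxima of the radius $r$ are also the noble numbers. The exponent $\frac12$ is the one proposed for $B+\log r$ in \cite{MMY97}, but Corollary \ref{cor:stability} requires a small constant, and we make no claim about $r$.

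\subsection{Outline of the paper}
Section \ref{sec:series} fixes notation and states the general results, Theorems \ref{thm:first_main} and \ref{thm:second_main}. Section \ref{sec:formula} gives an exact expression for the difference of two values of $B$. The two general theorems are proved step by step in Sections \ref{sec:first} and \ref{sec:second}. Two elementary estimates used along the way are verified in the appendix.

\section{Brjuno series and cylinders}\label{sec:series}

For $x\in X$ we have $x_j\leq1/(1+x_{j+1})$, hence $x_jx_{j+1}<1/2$, and $\beta_j(x)$ decays geometrically. A convex function $f:(0,1)\to\R$ is bounded below. Therefore the negative terms of
\[
\B_f(x):=\sum_{j=0}^\infty\beta_{j-1}(x)f(x_j)\qquad(x\in X)
\]
are summable, and the series has a value in $\R\cup\{+\infty\}$ that does not depend on how its terms are grouped. The choices $f(x)=-\log x$ and $f(x)=x^{-1/\sigma}$ give $B$ and $B_\sigma$. We have
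\begin{equation}\label{eq:functional}
\B_f(x)=f(x)+x\,\B_f(A(x)),\qquad \B_f(\eta_n)=\frac{f(\eta_n)}{1-\eta_n}.
\end{equation}
The series $\sum_j\beta_{j-1}(x)(1-x_j)$ telescopes to $1$, so for every $\mu\in\R$
\begin{equation}\label{eq:shift}
\B_f-\mu=\B_h,\qquad\text{where }h(x):=f(x)-\mu(1-x).
\end{equation}

The \emph{cylinder} $I(a_1,\ldots,a_k)$ of length $k\geq0$ is the set of $x\in X$ whose first $k$ partial quotients are $a_1,\ldots,a_k$. It consists of the irrational points of an open interval, and for $k=0$ it is $X$. On it we have the classical formula $\beta_{k-1}(x)=1/(q_k+q_{k-1}x_k)$, where the denominators $0\leq q_{k-1}\leq q_k$ of the convergents depend only on the cylinder.

Suppose that $x$ and $w$ lie in the same cylinder of length $k$. For $j<k$ we have $x_j-w_j=-x_jw_j(x_{j+1}-w_{j+1})$. Thus
\begin{equation}\label{eq:distance}
|x-w|=\beta_{k-1}(x)\beta_{k-1}(w)|x_k-w_k|,\qquad \frac12\leq\frac{\beta_{k-1}(w)}{\beta_{k-1}(x)}\leq2,
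\end{equation}
and in particular
\begin{equation}\label{eq:root}
|x-w|^{1/2}\leq\sqrt2\,\beta_{k-1}(x)\,|x_k-w_k|^{1/2}.
\end{equation}
If $x_k\leq w_k$, then $\beta_{k-1}(w)\leq\beta_{k-1}(x)$ and the factor $\sqrt2$ can be omitted.

The next theorem is a quantitative form of Theorem \ref{thm:noble}. Its main content is part $(i)$. Part $(ii)$ gives an explicit constant, the same for all noble numbers, in the results of \cite{BCM25} quoted above.

\begin{theorem}\label{thm:first_main}
The Brjuno function has the following properties.
\begin{enumerate}
\item[$(i)$] Let $k\geq0$, $\nu:=[0;a_1,\ldots,a_k,\overline1]$ and $\nu':=[0;a_1,\ldots,a_k,2,\overline1]$. For every $x\in I(a_1,\ldots,a_k)$ there is $w\in\{\nu,\nu'\}$ such that
\begin{equation}\label{eq:goal}
B(x)\geq B(w)+\tfrac1{40}|x-w|^{1/2}.
\end{equation}
\item[$(ii)$] If $w$ is noble, then $B(x)\geq B(w)+\frac16|x-w|^{1/2}$ for all $x$ in a neighborhood of $w$. For $w=g$ this holds for all $x\in X$.
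\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:stability}
Let $\Theta:(0,1)\to\R$ satisfy
\[
\limsup_{x'\to x}\frac{|\Theta(x')-\Theta(x)|}{|x'-x|^{1/2}}<\frac1{40}\qquad\text{for every }x\in(0,1).
\]
Then the local minima of $B+\Theta$ are exactly the noble numbers, and all of them are strict. This applies, for instance, to every $\Theta$ that is H\"older continuous with exponent larger than $\frac12$.
\end{coro}

\begin{proof}
Noble numbers are strict local minima by Theorem \ref{thm:first_main}$(ii)$. They are dense and $B$ is finite on them, so a point with $B(x)=+\infty$ is not a local minimum. Let $x$ be a Brjuno number that is not noble. Applying Theorem \ref{thm:first_main}$(i)$ to longer and longer cylinders containing $x$, we find noble numbers $w\neq x$ that satisfy \eqref{eq:goal} and tend to $x$. Once $w$ is close enough to $x$ we get $B(w)+\Theta(w)<B(x)+\Theta(x)$.
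\end{proof}

Theorem \ref{thm:noble} follows from Theorem \ref{thm:first_main}$(i)$ and the case $\Theta=0$ of the corollary. Theorem \ref{thm:sigma} will be deduced from the result below.

\begin{theorem}\label{thm:second_main}
For every convex function $f:(0,1)\to\R$ we have
\[
\inf_{x\in X}\B_f(x)=\inf_{n\geq1}\frac{f(\eta_n)}{1-\eta_n}.
\]
If $f$ is strictly convex, then $\B_f$ can attain its infimum only at fixed points of $A$.
\end{theorem}

\begin{remark}
If $f$ is strictly convex and $f(x)\to0$ as $x\to1$, then $f(x)/(1-x)$ is strictly decreasing, so $g$ is the unique global minimum of $\B_f$. This was proved under additional hypotheses on $f$ in \cite[Proposition 7]{BM20}.
\end{remark}

\section{A formula for $B(x)-B(w)$}\label{sec:formula}

Fix a Brjuno number $w=[0;a_1,a_2,\ldots]$. By \eqref{eq:functional}, every $w_k$ is again a Brjuno number. Define smooth functions $\psi_k=\psi_{w,k}:(0,1)\to\R$ by
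\begin{equation}\label{eq:def_psi}
\psi_0(y):=-B(w),\qquad
\psi_k(y):=\frac{\psi_{k-1}(t)-\log t}{t}\quad\text{with }t=\frac1{a_k+y}\quad(k\geq1),
\end{equation}
and define the \emph{slopes} of $w$ by
\[
s_k=s_k(w):=\psi_{w,k}'(w_k).
\]

\begin{prop}\label{prop:formula}
For every $k\geq0$ the following hold.
\begin{enumerate}
\item[$(i)$] If $x\in I(a_1,\ldots,a_k)$, then
\[
B(x)-B(w)=\beta_{k-1}(x)\big(\psi_k(x_k)+B(x_k)\big).
\]
In particular $\psi_k(w_k)=-B(w_k)$.
\item[$(ii)$] $0\leq\psi_k''(y)\leq3$ for all $y\in(0,1)$.
\item[$(iii)$] $s_0=0$ and $s_{k+1}=1-w_k\big(s_k+B(w_{k+1})\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part $(i)$ is clear for $k=0$. For $k\geq1$ put $t=x_{k-1}=1/(a_k+x_k)$. Then
\[
\psi_{k-1}(t)+B(t)=\psi_{k-1}(t)-\log t+tB(x_k)=t\big(\psi_k(x_k)+B(x_k)\big),
\]
and $(i)$ follows by induction.

For $k\geq1$ let $F:=\psi_{k-1}-\log$, so that $\psi_k(y)=F(t)/t$ with $t$ as in \eqref{eq:def_psi}. Since $dt/dy=-t^2$,
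\begin{equation}\label{eq:derivatives}
\psi_k'(y)=F(t)-tF'(t),\qquad \psi_k''(y)=t^3F''(t)=t+t^3\psi_{k-1}''(t).
\end{equation}
As $\psi_0''=0$, this shows that $\psi_k''\geq0$ for all $k$ and that $\psi_1''\leq1$. For $k\geq2$ put $t':=1/(a_{k-1}+t)$. Then $tt'<1/2$, and by induction
\[
\psi_k''(y)=t+t^3t'+(tt')^3\psi_{k-2}''(t')\leq2+\tfrac38<3.
\]
This gives $(ii)$.

Now take $y=w_k$, so that $t=w_{k-1}$. By $(i)$ and \eqref{eq:functional} we have $F(t)=-B(t)-\log t=-tB(w_k)$, while $F'(t)=s_{k-1}-1/t$. The first identity in \eqref{eq:derivatives} becomes $s_k=1-t\big(s_{k-1}+B(w_k)\big)$, which is $(iii)$.
\end{proof}

\begin{example}\label{ex:noble}
Put
\[
m:=B(g)=\phi^2\log\phi=1.2598\ldots.
\]
If $w$ is noble, then $s_{k+1}=1-g(s_k+m)$ for all large $k$. Hence $s_k(w)$ converges to
\[
s_\infty:=\frac{1-gm}{1+g}=0.136\ldots.
\]
For $w=g$ the recursion holds from the start and gives $s_k(g)=s_\infty(1-(-g)^k)$. Therefore $0\leq s_k(g)\leq1-gm<\frac14$ for every $k\geq0$.
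\end{example}

\section{Proof of Theorem \ref{thm:first_main}}\label{sec:first}

Throughout this section we use the constants
\[
\kappa:=\phi-m=0.358\ldots,\qquad \delta:=g^2\log\phi=0.183\ldots,
\]
and the functions
\[
\Delta(x):=B(x)-m,\qquad h(x):=-\log x-m(1-x).
\]
By \eqref{eq:shift} and \eqref{eq:functional} we have $\Delta=\B_h$ and
\begin{equation}\label{eq:Delta}
\Delta(x)=h(x)+R(x),\qquad\text{where }R(x):=x\Delta(A(x)).
\end{equation}
One computes $h(g)=0$, $h'(g)=-\kappa$, $h(g^2)=\delta$ and $h'(g^2)=-(1+\kappa)$. Since $h$ is convex,
\begin{equation}\label{eq:tangents}
h(x)\geq\kappa(g-x)\qquad\text{and}\qquad h(x)\geq\delta+(1+\kappa)(g^2-x)\qquad(0<x<1).
\end{equation}
We also record that $g^2=[0;2,\overline1]$ and
\begin{equation}\label{eq:constants}
\Delta(g)=0,\qquad\Delta(g^2)=\delta,\qquad g-g^2=g^3=0.236\ldots,\qquad \delta/g^3=0.778\ldots.
\end{equation}
Finally, from $1+g=\phi$ and $2+g=\phi^2$ we get
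\begin{equation}\label{eq:expansion}
x|A(x)-g|=\begin{cases}\phi\,|x-g|&\text{if }1/2<x<1,\\ \phi^2|x-g^2|&\text{if }1/3<x<1/2.\end{cases}
\end{equation}

\subsection{First step: a reduction to the tail}

For a Brjuno number $w$, an integer $k\geq0$ and $y\in X$ let
\[
E_{w,k}(y):=\Delta(y)-\Delta(w_k)+s_k(w)(y-w_k).
\]
By Proposition \ref{prop:formula}, the function $\psi_k$ is convex and takes the value $-B(w_k)$ at $w_k$. So it lies above the line $-B(w_k)+s_k(y-w_k)$. Consequently, for $x$ in the cylinder of length $k$ containing $w$,
\begin{equation}\label{eq:reduction}
B(x)-B(w)\geq\beta_{k-1}(x)\,E_{w,k}(x_k).
\end{equation}
The first $k$ partial quotients enter $E_{w,k}$ only through the number $s_k(w)$. It remains to compare this number with the rate at which $\Delta$ grows away from $g$ and $g^2$.

\subsection{Second step: bounds for the slopes}

The growth of $\Delta$ is controlled by the next lemma, which is proved in the appendix.

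\begin{lemma}\label{lem:cone}
For every $y\in X$ we have $\Delta(y)\geq\frac34|y-g|$. If $\frac12<y\leq g$, then $\Delta(y)\geq\frac32(g-y)$.
\end{lemma}

In particular $B\geq m$ and $R\geq0$. The slopes are not bounded below, because $B(w_{k+1})$ can be arbitrarily large in Proposition \ref{prop:formula}$(iii)$. However, a very negative slope caused by a large partial quotient is multiplied by a very small factor at the following step. This yields a uniform upper bound.

\begin{lemma}\label{lem:slope}
For every Brjuno number $w$ and every $k\geq0$ we have $s_k(w)\leq\frac87$. If $w_k=g$, then also $s_k(w)\geq-\frac12$.
\end{lemma}

\begin{proof}
We have $s_0=0$ and $s_1=1-wB(w_1)\leq1$. Let $k\geq2$ and assume that $s_{k-2}\leq\frac87$. Write $t:=w_{k-1}$, $t':=w_{k-2}$ and $b:=B(w_k)$. Then
\[
s_{k-2}<m\leq b,\qquad t'(1+t)\leq1,\qquad B(w_{k-1})=\log(1/t)+tb.
\]
By Proposition \ref{prop:formula}$(iii)$,
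\[
s_{k-1}=1-t'\big(s_{k-2}+tb+\log(1/t)\big)\geq1-t'(1+t)b-t'\log(1/t)\geq1-b-\log(1/t).
\]
A second application of the recursion gives
\[
s_k=1-t(s_{k-1}+b)\leq1+t\big(\log(1/t)-1\big)\leq1+e^{-2}<\tfrac87,
\]
because $t(\log(1/t)-1)$ is largest at $t=e^{-2}$. The upper bound follows by induction.

The lower bound is trivial for $k=0$. If $k\geq1$ and $w_k=g$, then $w_{k-1}\leq1/(1+g)=g$, and so $s_k\geq1-g\big(\frac87+m\big)=-0.48\ldots$.
\end{proof}

\subsection{Third step: the cusp at a noble number}

We now prove Theorem \ref{thm:first_main}$(ii)$. Let $w=[0;a_1,a_2,\ldots]$ be noble. By Example \ref{ex:noble} there is $k_0$ such that $w_k=g$ and $s_k(w)\leq\frac14$ for all $k\geq k_0$, and we may take $k_0=0$ when $w=g$.

Let $x\in I(a_1,\ldots,a_{k_0})$ with $x\neq w$, and let $k\geq k_0$ be the largest integer with $x\in I(a_1,\ldots,a_k)$. Since $a_{k+1}=1$, the number $y:=x_k$ is smaller than $\frac12$. Hence $g-y>\frac19$, and Lemma \ref{lem:cone} gives
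\[
E_{w,k}(y)=\Delta(y)-s_k(w)(g-y)\geq\tfrac12(g-y)\geq\tfrac16(g-y)^{1/2}.
\]
As $x_k<w_k$, inequality \eqref{eq:root} holds without the factor $\sqrt2$. Together with \eqref{eq:reduction} this shows that $B(x)-B(w)\geq\frac16|x-w|^{1/2}$, and part $(ii)$ is proved.

The case $w=g$ reads
\begin{equation}\label{eq:cusp}
\Delta(y)\geq\tfrac16|y-g|^{1/2}\qquad(y\in X).
\end{equation}
For $y\in X\cap(\frac13,\frac12)$ we apply Lemma \ref{lem:cone} and \eqref{eq:cusp} at the point $A(y)$. Using \eqref{eq:expansion} we obtain
\begin{align}
R(y)&\geq\tfrac34\phi^2|y-g^2|\geq1.9\,|y-g^2|,\label{eq:R_linear}\\
R(y)&\geq\tfrac16\phi\sqrt y\,|y-g^2|^{1/2}\geq\tfrac17|y-g^2|^{1/2}.\label{eq:R_root}
\end{align}

\subsection{Fourth step: the minimum on a cylinder}

We turn to Theorem \ref{thm:first_main}$(i)$. We may assume that $B(x)<\infty$. Put $y:=x_k$, and note that $\nu_k=g$ and $\nu'_k=g^2$. Since $28\sqrt2<40$, it follows from \eqref{eq:root} and \eqref{eq:reduction} that \eqref{eq:goal} holds whenever
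\begin{equation}\label{eq:sufficient}
E_{w,k}(y)\geq\tfrac1{28}|y-w_k|^{1/2}.
\end{equation}

\medskip\noindent\emph{Case 1: $y>\frac12$.} Take $w=\nu$, so that $-\frac12\leq s_k\leq\frac87$ by Lemma \ref{lem:slope}. By Lemma \ref{lem:cone},
\[
s_k(y-g)\geq\begin{cases}-\frac12(y-g)\geq-\frac23\Delta(y)&\text{if }y\geq g,\\[2pt]
-\frac87(g-y)\geq-\frac{16}{21}\Delta(y)&\text{if }y<g.\end{cases}
\]
With \eqref{eq:cusp} we get $E_{\nu,k}(y)\geq\frac5{21}\Delta(y)\geq\frac5{126}|y-g|^{1/2}$, which implies \eqref{eq:sufficient}.

\medskip\noindent\emph{Case 2: $y\leq g^2$.} Take $w=\nu'$. By \eqref{eq:Delta}, \eqref{eq:tangents} and Lemma \ref{lem:slope},
\[
E_{\nu',k}(y)\geq\big(1+\kappa-\tfrac87\big)(g^2-y)+R(y)\geq\tfrac15(g^2-y)+R(y).
\]
Both terms on the right are non-negative. If $y<\frac13$, then $g^2-y>\frac1{25}$ and the first term is at least $\frac1{25}(g^2-y)^{1/2}$. If $y>\frac13$, then the second term is at least $\frac17(g^2-y)^{1/2}$ by \eqref{eq:R_root}. Either way \eqref{eq:sufficient} holds.

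\medskip\noindent\emph{Case 3: $g^2<y<\frac12$.} Here we compare $x$ with $\nu$ and $\nu'$ simultaneously. Apply Proposition \ref{prop:formula} with base point $x$, and write $\psi:=\psi_{x,k}$ and $G:=\psi+B$. Then
\[
G(y)=0,\qquad G(g)=\frac{B(\nu)-B(x)}{\beta_{k-1}(\nu)},\qquad G(g^2)=\frac{B(\nu')-B(x)}{\beta_{k-1}(\nu')}.
\]
Put $d:=y-g^2$ and $\theta:=d/g^3\in(0,1)$, so that $y=(1-\theta)g^2+\theta g$, and consider
\[
S:=(1-\theta)G(g^2)+\theta G(g).
\]
Since $\psi''\leq3$, the error formula for linear interpolation gives
\[
(1-\theta)\psi(g^2)+\theta\psi(g)-\psi(y)\leq\tfrac32\,d\,(g-y)\leq\tfrac32g^3d\leq0.36\,d.
\]
By \eqref{eq:Delta}, \eqref{eq:tangents} and \eqref{eq:constants},
\[
(1-\theta)B(g^2)+\theta B(g)-B(y)=-\theta\delta+\big(\delta-h(y)\big)-R(y)\leq-0.77\,d+1.36\,d-R(y).
\]
We add these inequalities and use $G(y)=0$, then \eqref{eq:R_linear}, then \eqref{eq:R_root}. The result is
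\begin{equation}\label{eq:S}
S\leq0.95\,d-R(y)\leq-\tfrac12R(y)\leq-\tfrac1{14}\sqrt d.
\end{equation}

Suppose that \eqref{eq:goal} fails for both $w=\nu$ and $w=\nu'$. Then \eqref{eq:root}, with the roles of $x$ and $w$ exchanged, shows that
\[
G(g)>-\tfrac1{28}(g-y)^{1/2}\qquad\text{and}\qquad G(g^2)>-\tfrac1{28}\sqrt d.
\]
Since $\theta(g-y)^{1/2}\leq\theta g^{3/2}=\sqrt{\theta d}\leq\sqrt d$, it follows that $S>-\frac1{14}\sqrt d$. This contradicts \eqref{eq:S}, and Theorem \ref{thm:first_main} is proved. \qed

\begin{remark}
\begin{enumerate}
\item Both $\nu$ and $\nu'$ are needed. On $I(1)$ the minimum is at $\nu=g$. On $I(a)$ we have
\[
B(\nu)-B(\nu')=\log\frac{a+g}{a+g^2}+\frac m{a+g}-\frac{m+\delta}{a+g^2}=\frac{g^3-\delta}{a}+O(a^{-2}),
\]
so the minimum is at $\nu'$ when $a$ is large.
\item Some smallness condition is needed in Corollary \ref{cor:stability}. Let $x=[0;1,\ldots,1,2,\overline1]$, with $k$ initial ones. Apply Proposition \ref{prop:formula} with $w=g$. Taylor's formula, the bound $s_k(g)\geq0$ and \eqref{eq:distance} give
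\[
B(x)-B(g)\leq\beta_{k-1}(x)\big(\delta+\tfrac32g^6\big)<\beta_{k-1}(x)\,(g^3/2)^{1/2}\leq|x-g|^{1/2}.
\]
Letting $k\to\infty$, we see that $g$ is not a local minimum of $B(x)-|x-g|^{1/2}$. In particular, the exponent $\frac12$ in Theorem \ref{thm:first_main}$(ii)$ cannot be lowered.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:second_main} and \ref{thm:sigma}}\label{sec:second}

This section is independent of Sections \ref{sec:formula} and \ref{sec:first}. Let $f:(0,1)\to\R$ be convex.

\subsection{First step: a normalization}

Put
\[
\mu:=\inf_{n\geq1}\frac{f(\eta_n)}{1-\eta_n}.
\]
This number is finite, because $f$ is bounded below and $g^2\leq1-\eta_n<1$. By \eqref{eq:functional} we have $\inf\B_f\leq\mu$. In this section $h$ denotes the convex function $h(x):=f(x)-\mu(1-x)$. It satisfies
\begin{equation}\label{eq:h_fixed}
h(\eta_n)\geq0\qquad\text{for all }n\geq1.
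\end{equation}
By \eqref{eq:shift}, we have to show that $\B_h\geq0$ and, for strictly convex $f$, that $\B_h(x)=0$ forces $A(x)=x$.

\subsection{Second step: a three-point inequality}

Let $x\in X$, and let $\eta:=\eta_n$ with $n=\lfloor1/x\rfloor$. Then $A(x)-\eta=1/x-1/\eta$, which can be rewritten as
\[
\eta=\frac{1}{1+x\eta}\,x+\frac{x\eta}{1+x\eta}\,A(x).
\]
The convexity of $h$ and \eqref{eq:h_fixed} now give
\begin{equation}\label{eq:three_point}
h(x)+x\eta\,h(A(x))\geq(1+x\eta)\,h(\eta)\geq0.
\end{equation}
The first inequality is strict if $f$ is strictly convex and $A(x)\neq x$.

\begin{lemma}\label{lem:pair}
If $x\in X$ and $h(x)<0$, then $h(A(x))>0$ and $h(x)+x\,h(A(x))>0$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:three_point}. The same inequality then gives $h(x)+x\,h(A(x))\geq x(1-\eta)h(A(x))>0$.
\end{proof}

\subsection{Third step: matching the negative terms}

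Fix $x\in X$ and call an index $j\geq0$ \emph{bad} if $h(x_j)<0$. By Lemma \ref{lem:pair}, the successor of a bad index is not bad, so the pairs $\{j,j+1\}$ with $j$ bad are disjoint. By the same lemma, each such pair contributes
\[
\beta_{j-1}(x)\big(h(x_j)+x_jh(x_{j+1})\big)>0
\]
to the series $\B_h(x)$. Every index outside these pairs contributes a non-negative term. Hence $\B_h(x)\geq0$.

If $\B_h(x)=0$, then there is no bad index and all terms vanish. In particular $h(x)=h(A(x))=0$, so both inequalities in \eqref{eq:three_point} are equalities. For strictly convex $f$ this forces $A(x)=x$. Theorem \ref{thm:second_main} follows. \qed

\subsection{Fourth step: the transition points}

We need the following bounds for the numbers \eqref{eq:sigma_n}; they are proved in the appendix.

\begin{lemma}\label{lem:thresholds}
For every $n\geq1$ we have $n-1<\sigma_n<n$.
\end{lemma}

The function $x^{-1/\sigma}$ is strictly convex. By Theorem \ref{thm:second_main}, the global minima of $B_\sigma$ are therefore exactly the points $\eta_j$ for which
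\[
b_j:=B_\sigma(\eta_j)=\frac{\eta_j^{-1/\sigma}}{1-\eta_j}
\]
is smallest. From \eqref{eq:sigma_n} we get
\begin{equation}\label{eq:ratio}
\log\frac{b_{j+1}}{b_j}=\left(\frac{\sigma_j}{\sigma}-1\right)\log\frac{1-\eta_{j+1}}{1-\eta_j},
\end{equation}
so $b_{j+1}-b_j$ has the sign of $\sigma_j-\sigma$. The sequence $(\sigma_j)$ is strictly increasing by Lemma \ref{lem:thresholds}. Thus, for $\sigma_{n-1}<\sigma<\sigma_n$, the sequence $(b_j)$ decreases strictly up to $j=n$ and increases strictly afterwards. For $\sigma=\sigma_n$ the same is true, except that $b_n=b_{n+1}$. This proves Theorem \ref{thm:sigma}. \qed

\section*{Appendix: Proofs of the auxiliary lemmas}

\subsection*{A.1.~Proof of Lemma \ref{lem:cone}}

We use the notation of Section \ref{sec:first}. Let
\[
W(y):=\tfrac34|y-g|\qquad\text{and}\qquad Z(y):=h(y)+yW(A(y)).
\]
We show that $W\leq Z$ on $X$. This makes $W$ a weighted version of the sub-actions used in ergodic optimization (see \cite{Jen19}). We have $\frac34\phi=1.213\ldots$, $\frac34\phi^2=1.963\ldots$ and $\kappa=0.358\ldots$. Hence \eqref{eq:tangents} and \eqref{eq:expansion} give
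\begin{align*}
Z(y)&\geq\big(\tfrac34\phi-\kappa\big)(y-g)\geq\tfrac34(y-g)&&\text{if }g\leq y<1,\\
Z(y)&\geq\big(\tfrac34\phi+\kappa\big)(g-y)\geq\tfrac32(g-y)&&\text{if }\tfrac12<y\leq g,\\
Z(y)&\geq\delta+\big(\tfrac34\phi^2-1-\kappa\big)(y-g^2)\geq\delta&&\text{if }g^2\leq y<\tfrac12,\\
Z(y)&\geq h(y)\geq\delta+(1+\kappa)(g^2-y)&&\text{if }0<y\leq g^2.
\end{align*}
By \eqref{eq:constants} we have $\delta>\frac34(g-g^2)$, so $Z(y)\geq W(y)$ in all four ranges.

Iterating the inequality $W(y)\leq h(y)+yW(A(y))$, we find for every $N\geq1$ that
\[
W(y)\leq\sum_{j=0}^{N-1}\beta_{j-1}(y)h(y_j)+\beta_{N-1}(y)W(y_N).
\]
The last term tends to $0$ because $W$ is bounded. Hence $W\leq\B_h=\Delta$, which is the first assertion. Inserting this bound in \eqref{eq:Delta} gives $\Delta\geq Z$, and the second assertion follows from the estimate for $Z$ on $(\frac12,g]$. \qed

\subsection*{A.2.~Proof of Lemma \ref{lem:thresholds}}

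Put $v_n:=1/\eta_n=n+\eta_n$ and $\rho(v):=1/(v(v-1))$ for $v>1$. Since $\rho$ is the derivative of $\log(1-1/v)$, the definition \eqref{eq:sigma_n} can be written as
\[
\sigma_n=\int_{v_n}^{v_{n+1}}(v-1)\rho(v)\,dv\Big/\int_{v_n}^{v_{n+1}}\rho(v)\,dv.
\]
Therefore $\sigma_n>v_n-1>n-1$.

Let $c:=(v_n+v_{n+1})/2$. As $\rho$ is strictly decreasing,
\[
\int_{v_n}^{v_{n+1}}(v-c)\rho(v)\,dv=\int_{v_n}^{v_{n+1}}(v-c)\big(\rho(v)-\rho(c)\big)\,dv<0.
\]
Thus $\sigma_n<c-1=n-\frac12+\frac12(\eta_n+\eta_{n+1})$. For $n\geq2$ this is less than $n$, because $\eta_{n+1}<\eta_n<\frac12$.

For $n=1$ we take $\sigma=1$ and $j=1$ in \eqref{eq:ratio}. Then $b_1=2+\sqrt5$ and $b_2=2+\frac32\sqrt2$. So $b_2<b_1$, which means that $\sigma_1<1$. \qed

\end{document}
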